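\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dir}{\mathrm D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\qf}{\mathfrak h}
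\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}

\begin{document}

\title[A short proof of the Wegner estimate for random lengths]
{A short proof of the Wegner estimate and of the continuity of the
integrated density of states on random length metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give an elementary proof of the Wegner estimate of Lenz,
  Peyerimhoff, Post and Veseli\'c for metric graphs with independent
  random edge lengths. It takes about a page, and its only spectral
  tool is the min-max principle. It applies to arbitrary length
  distributions, needs no bound on the vertex degrees, and gives an
  explicit constant.

  We also give a short proof that the integrated density of states of
  an amenable covering model is a limit of eigenvalue counting
  functions. Together, these results show that it is continuous if the
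  length distributions have no atoms, and Lipschitz continuous away
  from zero if they have bounded densities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Laplacian of a periodic metric graph often has eigenfunctions of
compact support, and these cause jumps of its integrated density of
states (IDS). Lenz, Peyerimhoff, Post and Veseli\'c~\cite{LPPV09}
showed that the jumps disappear if the edge lengths are drawn
independently from distributions with $C^1$ densities. Their central
theorem is a Wegner estimate: the expected number of eigenvalues of a
compact subgraph in an interval of positive energies is at most a
constant times the length of the interval times the number of edges. An
approximation theorem transfers this bound to the IDS.

The purpose of this note is to simplify the proofs. We obtain
\begin{itemize}
\item the Wegner estimate of~\cite[Thm.~2.9]{LPPV09}, without
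  smoothness of the densities, without a bound on the degrees and
  without an upper bound on the energy (Theorem~\ref{thm:wegner}),
\item the approximation of the IDS of~\cite[Thm.~2.6]{LPPV09}, with
  random lengths, potentials and vertex conditions
  (Theorem~\ref{thm:ids}; see Remark~\ref{rem:null} for the
  exceptional set),
\item the continuity of the IDS of~\cite[Cor.~2.10]{LPPV09}, now for
  all length distributions without atoms (Corollary~\ref{cor:cont}).
\end{itemize}

The idea behind the Wegner estimate is as follows. Let $\Phi(\ell)$ be
the number of eigenvalues $\le 1$ of a compact graph with edge lengths
$\ell$. By scaling, there are exactly $\Phi(b\ell)-\Phi(a\ell)$
eigenvalues in $(a^2,b^2]$. We pass from $a\ell$ to $b\ell$ one edge at
a time. As a function of a single length, $\Phi$ is a rising staircase,
and the number of its steps in the relevant range is bounded
independently of the graph. An edge contributes only if its random
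length falls next to one of the steps.

Section~\ref{sec:model} contains the definitions and statements, and
Section~\ref{sec:example} an example. Theorem~\ref{thm:ids} is proved
in Section~\ref{sec:approx}. Theorem~\ref{thm:wegner} is proved in
Section~\ref{sec:wegner}, which does not depend on
Sections~\ref{sec:example} and~\ref{sec:approx}.

Let us compare our argument with earlier ones. Estimates of this type
go back to Wegner~\cite{Weg81}. In~\cite{LPPV09} the dependence on the
lengths is treated as non-monotone. The proof there smooths the
spectral projection, passes to logarithmic lengths, and uses scaling,
following~\cite{LPPV08}, to turn an energy derivative into length
derivatives. It then integrates by parts against the densities and
bounds the result by the spectral shift function and Krein's trace
identity. We keep the scaling and the idea of detaching one edge by
Dirichlet conditions. The other steps become unnecessary, because the
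eigenvalues of the Kirchhoff Laplacian are monotone in each length.
This fact is well known in spectral geometry, see
e.g.~\cite[Cor.~3.12]{BKKM19}.

Klopp and Pankrashkin~\cite{KP09} treat the lattice $\Z^d$ with a
Lipschitz density, at energies which avoid all possible Dirichlet
eigenvalues of the edges. They reduce the problem to an operator on the
vertices, use that its derivative in each length is non-negative and of
rank two, and integrate by parts. Their method also allows
$\delta$-couplings at the vertices. These destroy the scaling and are
covered neither by the Wegner estimate of~\cite{LPPV09} nor by ours.

Shifting monotone random variables one at a time is an established
technique. It underlies Stollmann's lemma~\cite{Sto00}.
Sabri~\cite{Sab14} combined that lemma with the scaling idea, and also
treated the model of~\cite{KP09} with general atomless distributions.
The lemma is applied to each eigenvalue separately, so the bounds it
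produces are not linear in the volume. Closest to our proof is the
telescoping argument of Hundertmark, Killip, Nakamura, Stollmann and
Veseli\'c~\cite{HKNSV06}, which Gruber and Veseli\'c~\cite{GV08}
adapted to random \emph{potentials} on metric graphs. Both papers work
with a smooth switch function and Krein's identity. What we add is the
observation that, for random lengths, the telescoping is an exact
identity for the integer-valued counting function, after which one only
has to count steps.

For the approximation of the IDS we apply the classical method of
moments (see e.g.~\cite{MY02} for discrete graphs) to the resolvent. As
in~\cite{GLV07,LPPV09}, the point is that cutting a graph is a
perturbation of finite rank, and as in~\cite{LPPV09} we quote the
ergodic theorem of Lindenstrauss~\cite{Lin01}. The resolvent bracketing
and the spectral shift function used in~\cite{LPPV09} are not needed.
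Later convergence results in related settings can be found
in~\cite{PSS13,AISW21}.

\section{Setting, model and results}
\label{sec:model}

The setting is that of~\cite{LPPV09}, written in terms of quadratic
forms.

\subsection{Metric graphs}

Let $X$ be a locally finite graph with countable vertex set $V$ and
edge set $E$. Loops and multiple edges are allowed. We write $E_v$ for
the set of edge ends at $v\in V$, and $\deg v=|E_v|$. Every edge is
parametrised by $[0,1]$, whatever its length, so a function on $X$ is a
family $f=(f_e)_{e\in E}$ of functions on $[0,1]$. Given lengths
$\ell\colon E\to(0,\infty)$, the $L^2$-norms of $f$ and of its
derivative $Df$ with respect to arc length are
\begin{equation}
  \label{eq:norms}
  \|f\|^2=\sum_{e}\ell(e)\int_0^1|f_e|^2,\qquad
  \|Df\|^2=\sum_{e}\frac1{\ell(e)}\int_0^1|f_e'|^2 .
\end{equation}
A \emph{compact subgraph} $\Lambda$ is the union of a finite set
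$E(\Lambda)$ of closed edges. Its total length is $\vol(\Lambda,\ell)$.
Its boundary $\partial\Lambda$ consists of those of its vertices which
also lie on an edge not in $E(\Lambda)$.

\subsection{Operators and vertex conditions}

Let $\underline f(v)\in\C^{E_v}$ be the vector of boundary values of
$f$ at $v$. A vertex condition at $v$ is given by a subspace
$\cG_v\subset\C^{E_v}$ and a symmetric operator $R_v$ on $\cG_v$. For a
real potential $q$ we consider the form
\begin{equation*}
  \qf(f)=\|Df\|^2+\langle qf,f\rangle
  +\sum_{v}\langle R_v\underline f(v),\underline f(v)\rangle .
\end{equation*}
Its domain consists of the edgewise $H^1$-functions with
$\|f\|+\|Df\|<\infty$ and $\underline f(v)\in\cG_v$ for all $v$. We
assume that
\begin{equation}
  \label{eq:bounds}
  0<\lmin\le\ell(e)\le\lmax<\infty,\qquad
  \|q\|_\infty\le C_{\mathrm{pot}},\qquad \|R_v\|\le C_R .
\end{equation}
For any $\eta>0$, the Sobolev inequality on each edge gives
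$\sum_v|\underline f(v)|^2\le\eta\|Df\|^2+C_{\eta,\lmin}\|f\|^2$.
Therefore $\qf$ is closed, and
\begin{equation}
  \label{eq:coercive}
  \qf(f)+c\|f\|^2\ge\tfrac12\|Df\|^2+\|f\|^2
\end{equation}
with $c$ depending only on the constants in~\eqref{eq:bounds}. Let $H$
be the associated self-adjoint operator. Restricting $\qf$ to the
functions which vanish off $\Lambda$ and satisfy $\underline f(v)=0$
for $v\in\partial\Lambda$ defines the Dirichlet operator
$H^{\Lambda,\Dir}$ in $L^2(\Lambda,\ell)$. Its spectrum is discrete.
The spectral projections of the two operators are denoted by $P$ and
$P^{\Lambda,\Dir}$.

The \emph{Kirchhoff Laplacian} is the case $q=0$, $R_v=0$,
$\cG_v=\C(1,\dots,1)$. Its form is $\|Df\|^2$, and the vertex condition
on the form domain is continuity.

\subsection{Random length model}

In a \emph{random length model} the graph $X$ is fixed, while $\ell$,
$q$ and the vertex conditions depend measurably on a point $\omega$ of
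a probability space $(\Omega,\Prob)$. The bounds~\eqref{eq:bounds} hold
with constants independent of $\omega$. We write $\ell_\omega$,
$H_\omega$, $P_\omega$ and so on, and $\Exp$ for the expectation.

\subsection{Approximation of the IDS}

\begin{assumption}
  \label{ass:cover}
  The random length model has the following properties.
  \begin{enumerate}[(i)]
  \item $X$ is connected and non-compact, and a group $\Gamma$ of
    automorphisms of $X$ acts freely on $V$ with finitely many orbits.
    As in~\cite{LPPV09}, we fix a fundamental domain whose closure
    $\cF$ is a compact subgraph. Thus each edge lies in $\gamma\cF$ for
    exactly one $\gamma\in\Gamma$.
  \item $\Gamma$ acts ergodically on $(\Omega,\Prob)$ and preserves
    $\Prob$. Each $\gamma$ is an isometry from $(X,\ell_\omega)$ to
    $(X,\ell_{\gamma\omega})$, and the induced unitary operator carries
    $H_\omega$ to $H_{\gamma\omega}$.
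  \end{enumerate}
\end{assumption}

The IDS of such a model is
\begin{equation*}
  N(\lambda)=
  \frac{\Exp\tr\bigl[\one_{\cF}P_\omega((-\infty,\lambda])\bigr]}
       {\Exp\vol(\cF,\ell_\omega)} ,
\end{equation*}
where $\tr[\one_\Lambda A]$ always stands for
$\tr[\one_\Lambda A\one_\Lambda]$.

The group $\Gamma$ is \emph{amenable} if it has a \emph{F{\o}lner
sequence}, that is, finite non-empty subsets $I_n$ with
$|I_n\gamma\,\triangle\,I_n|=o(|I_n|)$ for every $\gamma$. The sequence
is \emph{tempered} if
$|\bigcup_{k\le n}I_{n+1}I_k^{-1}|=O(|I_{n+1}|)$. Every F{\o}lner
sequence has a tempered subsequence~\cite[Prop.~1.4]{Lin01}. We put
\begin{equation*}
  \Lambda_n=\bigcup_{\gamma\in I_n}\gamma\cF,\qquad
  N^n_\omega(\lambda)=
  \frac{\tr P_\omega^{\Lambda_n,\Dir}((-\infty,\lambda])}
       {\vol(\Lambda_n,\ell_\omega)} .
\end{equation*}

\begin{theorem}
  \label{thm:ids}
  Let Assumption~\ref{ass:cover} hold and let $(I_n)$ be a tempered
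  F{\o}lner sequence. Then there is a set $\Omega_0$ of full measure
  such that $N^n_\omega(\lambda)\to N(\lambda)$ for all
  $\omega\in\Omega_0$ and all continuity points $\lambda$ of $N$.
\end{theorem}

\begin{remark}
  \label{rem:null}
  The statement of~\cite[Thm.~2.6]{LPPV09} names $\Omega_0$ before the
  sequence $(I_n)$, but the proof there fixes the sequence first, as we
  do. This order is necessary. Take the line with vertex set $\Z$,
  Dirichlet conditions at all vertices, $q=0$, and independent lengths
  uniformly distributed on $\{1,2\}$. Then $N=1/3$ near $\lambda=4$.
  Almost every $\omega$ has arbitrarily long runs of edges of length
  $1$. These yield a tempered F{\o}lner sequence, depending on
  $\omega$, along which $N^n_\omega(4)=0$.
\end{remark}

\subsection{Wegner estimate}

The main theorem involves no group action.

\begin{assumption}
  \label{ass:wegner}
  $H_\omega$ is the Kirchhoff Laplacian, and the lengths
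  $\ell_\omega(e)$, $e\in E$, are independent.
\end{assumption}

The lengths need not be identically distributed. We measure their
regularity by
\begin{equation*}
  s(\varepsilon)=\sup_{e\in E}\,\sup_{y\in\R}\,
  \Prob\bigl(y\le\ell_\omega(e)\le y+\varepsilon\bigr).
\end{equation*}

\begin{theorem}
  \label{thm:wegner}
  Let Assumption~\ref{ass:wegner} hold and let $\Lambda\subset X$ be a
  compact subgraph. Then, for $0<a<b$,
  \begin{equation}
    \label{eq:wegner.s}
    \Exp\tr P_\omega^{\Lambda,\Dir}\bigl((a^2,b^2]\bigr)
    \le\Bigl(2+\frac{b\,\lmax}{\pi}\Bigr)\,
    s\Bigl(\lmax\frac{b-a}{b}\Bigr)\,|E(\Lambda)| .
  \end{equation}
  In particular, if the lengths have densities bounded by $C_h$, then
  for every $u>0$ and every compact interval $I\subset[1/u,\infty)$ of
  length $|I|$,
  \begin{equation}
    \label{eq:wegner}
    \Exp\tr P_\omega^{\Lambda,\Dir}(I)\le C\,|I|\,|E(\Lambda)|,
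    \qquad
    C=C_h\,\lmax\Bigl(u+\frac{\lmax\sqrt u}{2\pi}\Bigr).
  \end{equation}
\end{theorem}

Estimate~\eqref{eq:wegner} contains~\cite[Thm.~2.9]{LPPV09}. There it
is assumed in addition that $I\subset[1/u,u]$, that the degrees are
bounded, and that the densities are $C^1$ with derivatives bounded by
$C_h$. The constant there also depends on $\lmin$ and on the maximal
degree.

\begin{corollary}
  \label{cor:cont}
  Let Assumptions~\ref{ass:cover} and~\ref{ass:wegner} hold with
  $\Gamma$ amenable. If the length distributions have no atoms, then
  $N$ is continuous on $\R$. If they have densities bounded by $C_h$,
  then for each $u>0$ the function $N$ is Lipschitz continuous on
  $[1/u,\infty)$, with constant $C/\lmin$.
\end{corollary}

\begin{proof}
  Let $0<a<b$ be such that $N$ is continuous at $a^2$ and $b^2$. Since
  $\vol(\Lambda_n,\ell_\omega)\ge\lmin|E(\Lambda_n)|$,
  Theorem~\ref{thm:ids}, Fatou's lemma and~\eqref{eq:wegner.s} give
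  \begin{equation*}
    N(b^2)-N(a^2)\le\frac1{\lmin}\Bigl(2+\frac{b\,\lmax}{\pi}\Bigr)\,
    s\Bigl(\lmax\frac{b-a}{b}\Bigr).
  \end{equation*}
  There are finitely many orbits of edges, hence finitely many length
  distributions. If they have no atoms, then $s(\varepsilon)\to0$ as
  $\varepsilon\to0$. Continuity points of the monotone function $N$ are
  dense, so $N$ is continuous on $(0,\infty)$. Using~\eqref{eq:wegner}
  in place of~\eqref{eq:wegner.s} then gives the Lipschitz bound.

  At zero we argue as in~\cite{LPPV09}. A function in the kernel of
  $H_\omega\ge0$ is constant, hence zero, since $X$ has infinite
  volume. So $N=0$ on $(-\infty,0]$, and right continuity of $N$
  finishes the proof.
\end{proof}

Lipschitz continuity on $(0,\infty)$ in~\cite[Cor.~2.10]{LPPV09} is
likewise to be understood away from zero, since
$N(\lambda)=\sqrt\lambda/\pi$ when $X$ is a line;
cf.~\cite[Rem.~2.11]{LPPV09}.

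\section{The Kagome lattice as an example}
\label{sec:example}

The example studied in~\cite{LPPV09} shows that atoms cannot be allowed
in Corollary~\ref{cor:cont}. The Kagome lattice is the graph of the
plane tiling in which triangles and hexagons alternate around each
vertex. Its translation group is $\Gamma=\Z^2$, and we may take for
$\cF$ two triangles with a common vertex.

\begin{proposition}
  For the Kirchhoff Laplacian on the Kagome lattice with independent,
  identically distributed lengths in $[\lmin,\lmax]$, the IDS is
  continuous if and only if the length distribution has no atom.
\end{proposition}

\begin{proof}
  One direction is Corollary~\ref{cor:cont}. Suppose that there is an
  atom of mass $p$ at $l$. With probability $p^3$, all sides of a given
  triangle in $\cF$ have length $l$. Let $t$ be arc length along this
  triangle. Then $\sin(2\pi t/l)$, extended by zero, is an
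  eigenfunction supported in $\cF$. Hence $N$ jumps by at least
  $p^3/(6\lmax)$ at $(2\pi/l)^2$.
\end{proof}

\section{Proof of the approximation of the IDS}
\label{sec:approx}

Under Assumption~\ref{ass:cover} the degrees have a finite maximum
$d_{\max}$. With $c$ from~\eqref{eq:coercive}, and suppressing
$\omega$, we set
\begin{equation*}
  T=(H+c)^{-1},\qquad T_\Lambda=(H^{\Lambda,\Dir}+c)^{-1}.
\end{equation*}
Both operators lie between $0$ and $1$.

\begin{lemma}
  \label{lem:moments}
  There is a constant $K$, depending only on $\lmax$, such that for all
  compact subgraphs $\Lambda$ and all integers $m\ge1$,
  \begin{equation*}
    \tr T_\Lambda^m\le K|E(\Lambda)|,\qquad
    \bigl|\tr[\one_\Lambda T^m]-\tr T_\Lambda^m\bigr|
    \le m\,d_{\max}|\partial\Lambda| .
  \end{equation*}
\end{lemma}

\begin{proof}
  Without any vertex conditions, the form on the right
  of~\eqref{eq:coercive} has on $\Lambda$ the eigenvalues
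  $1+\frac12(\pi j/\ell(e))^2$, where $j\ge0$ and $e\in E(\Lambda)$.
  The min-max principle gives the first bound, with
  $K=\sum_{j\ge0}(1+\frac12(\pi j/\lmax)^2)^{-1}$.

  Regard $\dom\qf$ as a Hilbert space with inner product $\qf+c$. The
  conditions $\underline f(v)=0$, $v\in\partial\Lambda$, define a
  closed subspace $\cD_0$ of codimension at most
  $r=d_{\max}|\partial\Lambda|$. Let $H_0$ be the operator of the form
  $\qf|_{\cD_0}$, and $T_0=(H_0+c)^{-1}$. Then $T_0$ is the direct sum
  of $T_\Lambda$ and an operator on the remaining edges. For
  $g\in L^2(X,\ell)$ and $f\in\cD_0$ we have
  \begin{equation*}
    (\qf+c)(Tg-T_0g,f)=\langle g,f\rangle-\langle g,f\rangle=0 ,
  \end{equation*}
  so $T-T_0$ has rank at most $r$. As $0\le T,T_0\le1$, each term of
  \begin{equation*}
    T^m-T_0^m=\sum_{j=0}^{m-1}T^j(T-T_0)T_0^{m-1-j}
  \end{equation*}
  has rank at most $r$ and norm at most $1$. The sum therefore has
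  trace norm at most $mr$, which gives the second bound.
\end{proof}

We use the following form of the ergodic
theorem~\cite[Thm.~1.2]{Lin01}, applied to the sets $I_n^{-1}$. If a
countable group acts ergodically on $(\Omega,\Prob)$, preserving
$\Prob$, and $(I_n)$ is a tempered F{\o}lner sequence, then for every
$g\in L^1(\Omega)$,
\begin{equation}
  \label{eq:ergodic}
  \frac1{|I_n|}\sum_{\gamma\in I_n}g(\gamma^{-1}\omega)
  \longrightarrow\Exp g\qquad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ids}]
  The set $\Sigma=\{\sigma\in\Gamma:\sigma\cF\cap\cF\ne\emptyset\}$ is
  finite, because $\Gamma$ acts freely on $V$. Every vertex of
  $\partial\Lambda_n$ lies in some $\gamma\cF$ with
  $\gamma\in I_n\Sigma\setminus I_n$. Hence
  $|\partial\Lambda_n|=o(|I_n|)$.

  Put $w(\omega)=\vol(\cF,\ell_\omega)$ and
  $g_m(\omega)=\tr[\one_\cF T_\omega^m]$ for $m\ge1$. The $g_m$ are
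  measurable,\footnote{Indeed, $\langle T_\omega g,g\rangle$ is the
  supremum of $2\operatorname{Re}\langle g,f\rangle-\qf_\omega(f)-c\|f\|^2$
  over countably many $f$ depending measurably on $\omega$. To obtain
  them, take a countable dense set in $\bigoplus_e H^1(0,1)$ and add
  edgewise affine functions which replace each $\underline f(v)$ by its
  orthogonal projection onto $\cG_v$.} and they are bounded by
  Lemma~\ref{lem:moments} with $\Lambda=\cF$. By
  Assumption~\ref{ass:cover},
  \begin{equation*}
    \vol(\Lambda_n,\ell_\omega)=\sum_{\gamma\in I_n}w(\gamma^{-1}\omega),
    \qquad
    \tr[\one_{\Lambda_n}T_\omega^m]
    =\sum_{\gamma\in I_n}g_m(\gamma^{-1}\omega).
  \end{equation*}
  Let $\Omega_0$ be the set on which~\eqref{eq:ergodic} holds for $w$
  and all $g_m$. For $\omega\in\Omega_0$ and $m\ge1$,
  Lemma~\ref{lem:moments} gives
  \begin{equation}
    \label{eq:moments}
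    \int\frac{dN_\omega^n(x)}{(x+c)^m}
    =\frac{\tr[\one_{\Lambda_n}T_\omega^m]+o(|I_n|)}
          {\vol(\Lambda_n,\ell_\omega)}
    \longrightarrow\frac{\Exp g_m}{\Exp w}
    =\int\frac{dN(x)}{(x+c)^m}.
  \end{equation}

  The measures $dN^n_\omega$ and $dN$ are supported in $[1-c,\infty)$.
  Let $\nu_n$ and $\nu$ be the images of $(x+c)^{-1}dN_\omega^n(x)$ and
  $(x+c)^{-1}dN(x)$ under $x\mapsto t=(x+c)^{-1}$. These are finite
  measures on $[0,1]$. By~\eqref{eq:moments} all their moments
  converge, including the total mass, so $\nu_n\to\nu$ weakly by the
  Weierstrass approximation theorem. For $\lambda\ge1-c$, the numbers
  $N^n_\omega(\lambda)$ and $N(\lambda)$ are the integrals of the
  bounded function $t^{-1}\one_{[1/(\lambda+c),1]}(t)$ against $\nu_n$
  and $\nu$. If $N$ is continuous at $\lambda$, this function is
  continuous $\nu$-almost everywhere, and therefore
  $N^n_\omega(\lambda)\to N(\lambda)$.
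\end{proof}

\section{Proof of the Wegner estimate}
\label{sec:wegner}

Number the edges of $\Lambda$ by $e=1,\dots,M$. For a vector of lengths
$x\in(0,\infty)^M$, let $\Delta_x$ be the Kirchhoff Laplacian on
$\Lambda$ with Dirichlet conditions on $\partial\Lambda$. Its form
domain $\cD$ consists of the continuous, edgewise $H^1$ functions on
$\Lambda$ which vanish on $\partial\Lambda$. Since all edges are
parametrised by $[0,1]$, the space $\cD$ does not depend on $x$.
By~\eqref{eq:norms}, the Rayleigh quotient is
\begin{equation}
  \label{eq:rayleigh}
  \cR_x(f)=\frac{\sum_e x_e^{-1}\int_0^1|f_e'|^2}
                {\sum_e x_e\int_0^1|f_e|^2},
  \qquad 0\ne f\in\cD .
\end{equation}
Let $\Phi(x)$ be the number of eigenvalues of $\Delta_x$ in $[0,1]$,
counted with multiplicity. By the min-max principle, $\Phi(x)$ is the
largest dimension of a subspace of $\cD$ on which $\cR_x\le1$. The same
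principle shows that the eigenvalues are continuous in $x$, so $\Phi$
is measurable.

\begin{lemma}
  \label{lem:count}
  The function $\Phi$ has the following properties.
  \begin{enumerate}[\upshape(a)]
  \item For $k>0$, the operator $\Delta_x$ has $\Phi(kx)$ eigenvalues
    in $[0,k^2]$.
  \item $\Phi$ is non-decreasing in each variable.
  \item For each edge $e$ we have $m_e\le\Phi(x)\le m_e+2+x_e/\pi$,
    where $m_e$ depends only on the lengths of the other edges.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:rayleigh}, $\cR_{kx}=k^{-2}\cR_x$, and $\cR_x(f)$ is
  non-increasing in each $x_e$. This proves (a) and (b).

  For (c), let $\cD_e=\{f\in\cD:f_e(0)=f_e(1)=0\}$, and let $\Phi_e(x)$
  be the largest dimension of a subspace of $\cD_e$ on which
  $\cR_x\le1$. Intersecting a subspace of $\cD$ with $\cD_e$ lowers its
  dimension by at most two, so $\Phi_e\le\Phi\le\Phi_e+2$. Moreover,
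  \begin{equation*}
    \cD_e=H_0^1(e)\oplus\{f\in\cD:f_e=0\}.
  \end{equation*}
  Thus $\Phi_e$ counts the eigenvalues $\le1$ of a direct sum of two
  operators. The first is the Dirichlet Laplacian on an interval of
  length $x_e$, with eigenvalues $(\pi j/x_e)^2$, $j\ge1$. The second
  does not involve $x_e$. If it has $m_e$ eigenvalues $\le1$, then
  $\Phi_e(x)=m_e+\lfloor x_e/\pi\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wegner}]
  Let $\ell=(\ell_1,\dots,\ell_M)$ be the vector of random lengths, and
  put
  \begin{equation*}
    \varphi_e(y)=\Phi(b\ell_1,\dots,b\ell_{e-1},\,y,\,
                      a\ell_{e+1},\dots,a\ell_M).
  \end{equation*}
  By Lemma~\ref{lem:count}(a) and telescoping,
  \begin{equation}
    \label{eq:telescope}
    \tr P_\omega^{\Lambda,\Dir}\bigl((a^2,b^2]\bigr)
    =\Phi(b\ell)-\Phi(a\ell)
    =\sum_{e=1}^M\bigl(\varphi_e(b\ell_e)-\varphi_e(a\ell_e)\bigr).
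  \end{equation}

  Fix $e$ and condition on the lengths of all other edges. This fixes
  the function $\varphi_e$ and, by independence, does not change the
  distribution of $\ell_e$. By Lemma~\ref{lem:count}(b) and~(c), the
  integer-valued function $\varphi_e$ is, on $(0,b\,\lmax]$, a constant
  plus at most $2+b\,\lmax/\pi$ upward steps of height one. (Several
  steps may be located at the same point.) A step located at $y$
  contributes $0$ or $1$ to $\varphi_e(b\ell_e)-\varphi_e(a\ell_e)$. It
  can contribute $1$ only if $a\ell_e\le y\le b\ell_e$, and then
  \begin{equation*}
    0\le\ell_e-\frac yb\le\ell_e-\frac ab\,\ell_e\le\lmax\frac{b-a}b .
  \end{equation*}
  This event has probability at most $s(\lmax(b-a)/b)$. Summing over
  the steps, and then over the $M$ edges in~\eqref{eq:telescope}, we
  obtain~\eqref{eq:wegner.s}.

  If the densities are bounded by $C_h$, then
  $s(\varepsilon)\le C_h\varepsilon$. Write $I=[a^2,b^2]$ with
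  $u^{-1/2}\le a\le b$. We apply~\eqref{eq:wegner.s} with $a'<a$ in
  place of $a$ and let $a'\uparrow a$. This gives
  \begin{equation*}
    \Exp\tr P_\omega^{\Lambda,\Dir}(I)
    \le C_h\,\lmax\Bigl(\frac2b+\frac{\lmax}{\pi}\Bigr)(b-a)\,M .
  \end{equation*}
  Since $1/b\le\sqrt u$ and $b-a=|I|/(a+b)\le\frac12\sqrt u\,|I|$,
  estimate~\eqref{eq:wegner} follows.
\end{proof}

\end{document}
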